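# Profile Trees for Transducers on Infinite Words, with Application to Decomposition and Equivalence

Claude

*Autonomous unpublished manuscript*

## Abstract

A transducer is finite-valued if there is a bound on the number of outputs it assigns to an input. Over finite words, three theorems describe such transducers: finite valuedness is decidable, a $k$-valued transducer is a union of $k$ single-valued ones, and equivalence is decidable. They were proved for one-way transducers in the 1980s and 1990s, and the extension to streaming transducers was completed in 2024. Over infinite words, the known results concern single-valued transducers. The modern proofs keep the lexicographically best of several runs with the same output, and a limit of best runs need not be accepting.

We prove all three theorems over infinite words, for one-way Büchi transducers and for copyless streaming transducers. We order runs by their *profiles*, which Fogarty, Kupferman, Vardi, and Wilke used to determinize Büchi automata. We show that the best runs of a finite-valued transducer form a tree of bounded width that retains every output, and that a finite automaton can approximate this tree. The decomposition theorem also holds when updates may copy registers.

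## 1 Introduction

Transducers extend finite automata with output, and thus define relations between words. Equivalence of nondeterministic transducers is undecidable [Gri68]. The classical remedy is to bound the number of outputs. For one-way transducers over finite words, it is decidable whether each input has at most $k$ outputs [GI83] and whether some such $k$ exists [Web90]. Equivalence of finite-valued transducers is decidable [CK86, Web93], and every $k$-valued transducer is a union of $k$ unambiguous ones [Web96, SdS10].

Streaming string transducers assemble their output in registers, and with copyless updates they capture the transductions definable in monadic second-order logic (MSO). Alur and Deshmukh asked whether the theory extends to this model [AD11]. Muscholl and Puppis settled equivalence [MP19]. Filiot, Jecker, Löding, Muscholl, Puppis, and Winter settled decomposition and finite valuedness [FJL+24].

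Less is known over infinite words, which model the behavior of reactive systems. Equivalence is decidable for single-valued one-way transducers [CP81, Gir86] and for MSO-definable functions [AFT12]. It is undecidable already for deterministic two-tape Büchi automata [LS19]. As far as we know, decomposition and equivalence have remained open for every bound $k\geq 2$, even for one-way transducers.

The constructions of [SdS10, FJL+24] discard a run when a lexicographically better run is certified to have the same output. Over infinite words, this meets three obstacles. First, there may be no best accepting run. Second, different partial outputs can have the same infinite completion, so even a single-valued transducer may have unboundedly many partial outputs. Third, two runs may produce the same infinite word although their partial outputs never agree.

The first obstacle has a counterpart in Büchi determinization. Fogarty, Kupferman, Vardi, and Wilke [FKVW11, FKVW13] record the visits of a run to accepting states in a binary word, its *profile*. Among the runs that reach a state, they keep those whose profile is lexicographically maximal. This yields a tree of bounded width that preserves acceptance. The related split trees of [KW08] were used in [LP18] to bound the ambiguity of Büchi automata. These prunings keep some accepting run, while a transducer needs one for each output.

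In this paper we let two runs compete only when no continuation can tell their outputs apart. The resulting profile tree preserves every output, and it has bounded width when the transducer is finite-valued. It leads to the following results over infinite words.

1. Every $k$-valued streaming transducer, copyless or not, is equivalent to a union of $k$ unambiguous transducers with the same registers and updates (Theorem 5.2).
2. For copyless $k$-valued transducers, computing this decomposition and deciding inclusion and equivalence take time elementary in $k$ and the size of the transducers (Theorem 5.4).
3. Finite valuedness of copyless transducers is decidable. For one-way transducers it is decidable in polynomial time (Theorem 5.5).

Besides profiles, we borrow three methods. Our compactness lemma follows the proofs of Ehrenfeucht's conjecture [AL85, Gub86]. Our labeling by irreducible sets follows the treatment of weighted automata by Bell and Smertnig [BS21]. Detecting different outputs by counting positions goes back to [GI83, AD11]. The third result is a reduction to the finite-word theorems of [Web90, FJL+24]. The first two do not use those theorems.

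## 2 Preliminaries

### 2.1 Words and Automata

We write $w[n]$ for the prefix of $w$ of length $n$. Two words *clash* if neither is a prefix of the other. A tuple of words of equal length is read as a word over the product alphabet. A bound is *elementary* if it is a tower of exponentials of fixed height.

Büchi automata are effectively closed under Boolean operations and projection [Buc62], and can be made unambiguous [Arn83, KW08]. Each of these operations has elementary cost. By Parikh's theorem [Par66], it is decidable in elementary time whether a finite automaton accepts a word whose letter counts satisfy given linear equations.

### 2.2 Transducers

A *transducer* is a tuple $\mathcal T=\langle\Sigma,\Gamma,Q,q^{in},X,o,\Delta,F\rangle$. Here $\Sigma$ and $\Gamma$ are the input and output alphabets, $Q$ is a set of states, $q^{in}$ is the initial state, $F\subseteq Q$ is the set of accepting states, $X$ is a set of registers, and $o\in X$ is the output register. A transition $e\in\Delta$ has a source state, an input letter, a target state, and an *update* $\sigma_e\colon X\to(X\cup\Gamma)^*$ such that $\sigma_e(o)$ begins with $o$. All these sets are finite.

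The transducer is *copyless* if, in each update, every register occurs at most once in all the right-hand sides together. It is *one-way* if it is copyless and $X=\{o\}$.

A *valuation* is a map $\nu\colon X\to\Gamma^*$. We extend updates and valuations to morphisms, on finite and infinite words, that fix $\Gamma$. A *run* is a finite or infinite path of transitions starting in $q^{in}$. The valuation $\nu_\rho$ of a finite run is defined by $\nu_\varepsilon(x)=\varepsilon$ and $\nu_{\rho e}=\nu_\rho\circ\sigma_e$.

An infinite path is *accepting* if it enters $F$ infinitely often. Along a run, the content of $o$ is only extended. Its limit along an accepting run $\rho$ is the *output* $\mathrm{out}(\rho)$. We write $[\![\mathcal T]\!]$ for the set of input–output pairs of accepting runs.

We require all outputs to be infinite. This loses nothing, since a transducer can track which registers are empty. It can then either check that $o$ grows infinitely often, or guess and check that $o$ has stopped growing and append a fresh symbol forever.

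The transducer is *$k$-valued* if each input has at most $k$ outputs, and *finite-valued* if it is $k$-valued for some $k$. It is *unambiguous* if each input has at most one accepting run.

Let $L\subseteq\Delta^\omega$ be an $\omega$-regular set of accepting runs. The *restriction* $\mathcal T|L$ is the product of $\mathcal T$ with an unambiguous Büchi automaton for $L$, using the acceptance condition of the latter. It has the registers and updates of $\mathcal T$, and its accepting runs correspond one-to-one to the runs in $L$.

A *continuation from $q$* is an accepting path starting in $q$. We may assume that every state is reachable and has a continuation. For a continuation $y=e_1e_2\cdots$, let $s_y\in(X\cup\Gamma)^\omega$ be the limit of the words $\sigma_{e_1}\circ\cdots\circ\sigma_{e_n}(o)$. The word $s_y$ begins with $o$. Whenever the paths can be concatenated,
$$\mathrm{out}(\rho y)=\nu_\rho(s_y)\qquad\text{and}\qquad s_{ey}=\sigma_e(s_y).$$

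### 2.3 Equations on Valuations

A run of the product $\mathcal T^m$ is an $m$-tuple of runs on the same input. A finite one ends in a tuple $\bar q$ of states, with a tuple $\bar\nu$ of valuations. Let $R(\bar q)$ be the set of tuples $\bar\nu$ obtained in this way at $\bar q$.

An *equation at $\bar q$* has the form $\nu_i(s_y)=\nu_j(s_{y'})$, where $y$ is a continuation from $q_i$ and $y'$ is a continuation from $q_j$. A *variety at $\bar q$* is the set of tuples $\bar\nu$ that satisfy a family of such equations. Consider a transition of $\mathcal T^m$ from $\bar q$ to $\bar q'$. Since $s_{ey}=\sigma_e(s_y)$, the preimage of a variety at $\bar q'$ under its update is a variety at $\bar q$.

Identify $\Gamma$ with $\{1,\ldots,|\Gamma|\}$. For a finite or infinite word $w=w_0w_1\cdots$, let $\mathrm{code}(w)=\sum_i w_it^i\in\mathbb Z[[t]]$. This map is injective, and $\mathrm{code}(uw)=\mathrm{code}(u)+t^{|u|}\mathrm{code}(w)$ for finite $u$.

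Lemma 2.1 extends the compactness of word equations to equations with infinite sides.

**Lemma 2.1.** *Every family of equations at $\bar q$ has a finite subfamily with the same solutions. Consequently, there is no infinite strictly descending chain of varieties at $\bar q$.*

**Proof:** Give the $m$ components disjoint copies of the registers. It suffices to find a finite subfamily for each choice of the set of empty registers, and then take the union. Fix such a set and delete its members from all equations. Let $Y$ be the set of remaining registers.

The ring $A=\mathbb Z[c_x,l_x: x\in Y][[t]]$ is Noetherian, being a power series ring over a Noetherian ring. For $a\in\Gamma$, put $c_a=a$ and $l_a=1$. For a finite or infinite word $s=s_0s_1\cdots$ over $Y\cup\Gamma$, let
$$P_s=\sum_i c_{s_i}\,l_{s_0}\cdots l_{s_{i-1}}\,t^i\in A.$$
Let $\nu$ assign nonempty words to $Y$. The substitution $c_x\mapsto\mathrm{code}(\nu(x))$ and $l_x\mapsto t^{|\nu(x)|-1}$ defines a ring homomorphism $A\to\mathbb Z[[t]]$. It sends $P_s$ to $\mathrm{code}(\nu(s))$. Thus $\nu(s)=\nu(s')$ iff it sends $P_s-P_{s'}$ to zero.

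The ideal generated by the differences $P_s-P_{s'}$ of our family is generated by finitely many of them. The corresponding equations imply the others. For the last claim, apply this to the union of the families defining the chain. ∎

For copyless transducers, the equations are linear in a space of bounded dimension. Let $K$ be the field $\mathbb Q((t))$.

**Lemma 2.2.** *Let $\mathcal T$ be copyless. There are $d\leq(|X|+1)2^{|X|}$ and a map $v$ from valuations to $K^d$ such that:*

1. *for each transition $e$, the vector $v(\nu\circ\sigma_e)$ is a linear function of $v(\nu)$;*
2. *for each continuation $y$, the series $\mathrm{code}(\nu(s_y))$ is a linear form in $v(\nu)$.*

**Proof:** For $Z\subseteq X$, let $\lambda_Z=\prod_{x\in Z}t^{|\nu(x)|}$. The entries of $v(\nu)$ are the elements $\lambda_Z$, and the elements $\mathrm{code}(\nu(x))\lambda_Z$ with $x\notin Z$.

Let $s$ be a finite or infinite word in which no register occurs twice. Then $\mathrm{code}(\nu(s))$ is a fixed $K$-linear combination of entries that involve only registers occurring in $s$. Copyless updates are closed under composition, so this applies to $s_y$ and proves (2).

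It also applies to each $\sigma_e(x)$. Moreover, $t^{|\nu(\sigma_e(x))|}$ is a fixed power of $t$ times $\lambda_Z$, where $Z$ is the set of registers in $\sigma_e(x)$. Different right-hand sides use disjoint sets of registers. Hence the products that form $v(\nu\circ\sigma_e)$ are again linear combinations of entries. ∎

## 3 From Runs to Profile Trees

In this section we group finite runs that have the same effect on the output, and use profiles to select one run from each group. In Sections 3, 4, and 5.1 we fix a $k$-valued transducer $\mathcal T$.

### 3.1 Interchangeable Runs and Profiles

Two runs on the same finite input are *interchangeable*, written $\rho\equiv\rho'$, if they end in the same state and $\mathrm{out}(\rho y)=\mathrm{out}(\rho'y)$ for every continuation $y$ from that state. This is an equivalence relation, and $\rho\equiv\rho'$ implies $\rho e\equiv\rho'e$.

**Example 3.1.** Consider a single accepting state with two loops on the letter $a$, which output $b$ and $bb$. The runs on $a^n$ have $n+1$ different partial outputs. They are all interchangeable, as every completed output is $b^\omega$.

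Lemma 3.2 bounds the number of classes in general.

**Lemma 3.2.** *There is a number $N$ such that the runs on each finite input fall into at most $N$ classes under $\equiv$. If $\mathcal T$ is copyless, we can take $N=|Q|k^d$.*

**Proof:** Fix a state $q$. Apply Lemma 2.1 to the equations $\nu_1(s_y)=\nu_2(s_y)$, with $y$ ranging over the continuations from $q$. We get a finite set $Y_q$ of continuations that suffices to test interchangeability at $q$. In the copyless case, choose $Y_q$ so that its linear forms span those of all continuations from $q$. Then $|Y_q|\leq d$.

Fix an input $u$ and $y\in Y_q$. As $\rho$ ranges over the runs on $u$ that end in $q$, the runs $\rho y$ are accepting and share their input. They therefore have at most $k$ outputs. Thus $N=\sum_q k^{|Y_q|}$ is a bound. ∎

Following [FKVW11], the *profile* $h(\rho)$ of a run is the binary word whose $i$-th bit is $1$ iff the $i$-th transition enters $F$. We compare profiles of equal length lexicographically, with $0<1$.

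Fix a total order on $\Delta$. For runs on the same finite input, let $\rho\prec\rho'$ if $h(\rho)<h(\rho')$, or if the profiles are equal and $\rho$ is lexicographically smaller than $\rho'$. This is a total order, and a finite automaton can check it. If both runs end in the source of $e$, then $\rho\prec\rho'$ implies $\rho e\prec\rho'e$. A finite run is *best* if it is the $\prec$-maximum of its class.

**Lemma 3.3.** *Every prefix of a best run is best.*

**Proof:** If $\rho\equiv\rho'$ and $\rho\prec\rho'$, then for every extension $\tau$ we have $\rho\tau\equiv\rho'\tau$ and $\rho\tau\prec\rho'\tau$. ∎

### 3.2 The Profile Tree

The *profile tree* of $\mathcal T$ on an infinite input $w$ consists of the best runs on prefixes of $w$, ordered by the prefix relation. It is a tree by Lemma 3.3. By Lemma 3.2, each level has at most $N$ nodes, so there are at most $N$ infinite branches. Since we break ties between equal profiles, each branch is a single run.

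**Example 3.4.** The order on $\Delta$ alone would not do. Consider a transducer that copies its input, with initial state $p$ and accepting state $f$. On $a$ it moves from $p$ to $p_1$ or $p_2$. From $p_1$ it moves to $f$ on $b$ and to $r$ on $c$. From $p_2$ it moves to $r$ on $b$ and to $f$ on $c$. On $\#$ it returns from $f$ and $r$ to $p$.

All runs on $(ac\#)^n$ are interchangeable. An order that prefers the move to $p_1$ selects the run that avoids $f$, and so loses the input $(ac\#)^\omega$. An order that prefers $p_2$ loses $(ab\#)^\omega$. Profiles select the run through $f$ in both cases.

Theorem 3.5 strengthens the preservation of acceptance in [FKVW11] to the preservation of each output.

**Theorem 3.5.** *For every accepting run $\rho$ on $w$, the profile tree on $w$ has an accepting branch $\pi$ with $\mathrm{out}(\pi)=\mathrm{out}(\rho)$.*

**Proof:** Let $\pi_n$ be the best run in the class of $\rho[n]$. For $i\leq n$, the run $\pi_i$ followed by transitions $i+1,\ldots,n$ of $\rho$ lies in the class of $\rho[n]$. Its profile is therefore at most $h(\pi_n)$. Truncating both profiles gives
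$$h(\pi_i)\leq h(\pi_n)[i]\qquad\text{for all } i\leq n.\tag{1}$$

By König's Lemma, there is an infinite run $\pi$ each of whose finite prefixes is a prefix of infinitely many $\pi_n$. By Lemma 3.3, it is a branch of the profile tree. Choosing $n$ in (1) so that $\pi_n$ extends $\pi[i]$, we get
$$h(\pi_i)\leq h(\pi[i])\qquad\text{for all } i.\tag{2}$$

Suppose that $\pi$ does not enter $F$ after step $j$. Choose $n\geq j$ so that $\pi_n$ extends $\pi[j]$. Then choose $i>n$ so that $\rho$ enters $F$ at step $i$. By (1), applied to $n\leq i$, we have $h(\pi_i)[j]\geq h(\pi_n)[j]=h(\pi[j])$. The last bit of $h(\pi_i)$ is $1$, because $\pi_i$ ends in the same state as $\rho[i]$. Hence
$$h(\pi_i)>h(\pi[j])\,0^{i-j}=h(\pi[i]),$$
which contradicts (2). Thus $\pi$ is accepting.

Finally, given any $j$, choose $n$ so that $\pi_n$ extends $\pi[j]$, and write $\rho=\rho[n]\,y$. The word $\nu_{\pi[j]}(o)$ is a prefix of $\mathrm{out}(\pi_ny)=\mathrm{out}(\rho)$. So $\mathrm{out}(\pi)$ is a prefix of $\mathrm{out}(\rho)$. As $\pi$ is accepting, its output is infinite, and the two are equal. ∎

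## 4 Labeling

The profile tree is defined in terms of register contents, which a finite automaton cannot compare. In this section we label tuples of runs by finitely many sets of valuations. We use the labels first to approximate the profile tree, and then to compare the outputs of its branches.

**Example 4.1.** On $a^ib^j\#$, let one run output $c^i$ and another output $c^j$. Let them meet in a state from which the output is $c'c'c'\cdots$, where $c'\neq c$. The runs are interchangeable iff $i=j$, so $\equiv$ is not regular. However, treating these two runs as different even when $i=j$ keeps the width bounded.

### 4.1 Labeling Tuples of Runs

Lemma 4.2 states that if one of a few systems of equations always holds, then a finite automaton can name one that does.

**Lemma 4.2.** *For each $m\geq 1$ there is a deterministic finite automaton that reads runs of $\mathcal T^m$. Its states, called* labels, *are pairs $(\bar q,C)$ with $C\subseteq R(\bar q)$, and the following hold.*

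1. *If a run has label $(\bar q,C)$, then it ends in $\bar q$ and its tuple of valuations lies in $C$.*
2. *If a transition of $\mathcal T^m$ leads from label $(\bar q,C)$ to label $(\bar q',C')$, then its update maps $C$ into $C'$.*
3. *If $R(\bar q)$ is covered by at most $m^2$ varieties at $\bar q$, then for every label $(\bar q,C)$, one of these varieties contains $C$.*

*If $\mathcal T$ is copyless, then $|Q|^m m^{2md}$ labels suffice.*

**Proof:** We consider only reachable tuples $\bar q$. It suffices to find finitely many sets $C$ for each $\bar q$ that cover $R(\bar q)$, satisfy (3), and are each mapped by every transition into one of the sets at its target. We then fix one such successor for each label and transition, and an initial label containing the empty valuations. Property (1) follows by induction.

*The general case.* For a set $A$ of tuples of valuations, let $\langle A\rangle$ be the least variety at $\bar q$ containing $A$. Call a nonempty set *irreducible* if, whenever finitely many varieties cover it, one of them contains it.

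Every set $A$ is a finite union of irreducible sets. We show this by induction on $\langle A\rangle$, which is well-founded by Lemma 2.1. If $A$ is nonempty and not irreducible, it is covered by varieties $V_1,\ldots,V_r$, none of which contains it. Each $\langle A\cap V_i\rangle$ is then strictly smaller than $\langle A\rangle$, and the induction hypothesis applies to $A\cap V_i$.

Write $R(\bar q)=A_1\cup\cdots\cup A_r$ with each $A_i$ irreducible, and take the sets $C_i=R(\bar q)\cap\langle A_i\rangle$. They are irreducible, since $C_i$ contains $A_i$ and every variety containing $A_i$ contains $C_i$. This gives (3).

Consider a transition to $\bar q'$, and let $A'_j$ be the irreducible sets chosen there. Preimages of varieties are varieties, so the image of $C_i$ is irreducible at $\bar q'$. This image lies in $R(\bar q')$, which is covered by the varieties $\langle A'_j\rangle$. It therefore lies in a single set $R(\bar q')\cap\langle A'_j\rangle$.

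*The copyless case.* Encode $\bar\nu$ as $v(\bar\nu)=(v(\nu_1),\ldots,v(\nu_m))\in K^{md}$. By Lemma 2.2, transitions act linearly, and each variety is the preimage under $v$ of a subspace. Let $G(\bar q)$ be the intersection of all unions of at most $m^2$ subspaces that contain $v(R(\bar q))$. For a transition from $\bar q$ to $\bar q'$, the preimage of such a union for $\bar q'$ is such a union for $\bar q$. Hence the transition maps $G(\bar q)$ into $G(\bar q')$.

We claim that, for every subspace $W$, the set $G(\bar q)\cap W$ is a union of at most $m^{2\dim W}$ subspaces. This is clear if $W\subseteq G(\bar q)$, which includes $W=0$. Otherwise, one of the defining unions $U_1\cup\cdots\cup U_r$ does not contain $W$. Each $W\cap U_i$ is then a proper subspace of $W$, and these subspaces cover $G(\bar q)\cap W$. The claim follows by induction on $\dim W$.

Thus $G(\bar q)$ is a union of at most $m^{2md}$ subspaces $W$. For each, take $C=\{\bar\nu\in R(\bar q): v(\bar\nu)\in W\}$. Over an infinite field, a subspace covered by finitely many subspaces lies in one of them. This gives both (3) and the required successors. ∎

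### 4.2 Approximating the Profile Tree

Theorem 4.3 shows that the profile tree can be enlarged to a regular set of runs, without exceeding our bound on its width.

**Theorem 4.3.** *There is a regular, prefix-closed set $S$ of finite runs that contains every best run and has at most $N$ runs on each finite input.*

**Proof:** Apply Lemma 4.2 with $m=N+1$. For $i<j$ with $q_i=q_j$, let $V_{ij}$ be the variety at $\bar q$ defined by the equations $\nu_i(s_y)=\nu_j(s_y)$, for all continuations $y$ from $q_i$. By Lemma 3.2, these varieties cover $R(\bar q)$. So every label $(\bar q,C)$ has a pair $i<j$ with $q_i=q_j$ and $C\subseteq V_{ij}$. We say that the label *certifies* every such pair.

Write $\rho\sim\rho'$ if $\rho$ and $\rho'$ are, in either order, components $i$ and $j$ of a run of $\mathcal T^m$ whose label certifies the pair $i<j$. This relation is symmetric. It is regular, being a finite union of projections of regular languages. It is contained in $\equiv$ by Lemma 4.2(1). Among any $N+1$ runs on the same input, two are related by $\sim$.

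Call $\rho$ *dominated* if $\rho\prec\rho'$ for some $\rho'\sim\rho$. Let $S$ consist of the runs none of whose prefixes, including the run itself, is dominated. This set is regular and prefix-closed. A best run is not dominated, so $S$ contains all best runs by Lemma 3.3. Of any $N+1$ distinct runs on one input, two are related by $\sim$, and the smaller of these is not in $S$. ∎

### 4.3 Comparing Branches

Two branches may have the same output without ever being interchangeable. For example, they may print $b^\omega$ at different speeds in disjoint parts of the transducer. Lemma 4.4 detects enough of these coincidences.

**Lemma 4.4.** *There is a symmetric $\omega$-regular relation $\approx$ between accepting runs on the same input such that:*

1. *$\rho\approx\rho'$ implies $\mathrm{out}(\rho)=\mathrm{out}(\rho')$;*
2. *among any $k+1$ accepting runs on the same input, two are related by $\approx$.*

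**Proof:** Apply Lemma 4.2 with $m=k+1$. Say that a pair $i<j$ is *spoiled* at a label $(\bar q,C)$ if $\nu_i(o)$ and $\nu_j(o)$ clash for some $\bar\nu\in C$. Updates only extend $o$. By Lemma 4.2(2), a pair that is spoiled at some point of a run stays spoiled.

Write $\rho\approx\rho'$ if $\rho$ and $\rho'$ are, in either order, components $i$ and $j$ of a tuple of $k+1$ accepting runs along which the pair $i<j$ is never spoiled. This relation is $\omega$-regular. If $\rho\approx\rho'$, then their partial outputs never clash, by Lemma 4.2(1). Both outputs are infinite, so they are equal.

For (2), consider $k+1$ accepting runs on one input, and suppose that every pair is eventually spoiled. Then all pairs are spoiled at a single label $(\bar q,C)$ reached by the tuple. Let $y_1,\ldots,y_{k+1}$ be the remainders of the runs from that point. These continuations share their input.

Every $\bar\nu\in R(\bar q)$ comes from $k+1$ runs on a common finite input. Extending them by the $y_i$ gives $k+1$ accepting runs on a common input, two of which have the same output. Hence the varieties defined by the single equations
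$$\nu_i(s_{y_i})=\nu_j(s_{y_j}),\qquad i<j,$$
cover $R(\bar q)$. By Lemma 4.2(3), one of these equations holds throughout $C$. Since $s_{y_i}$ and $s_{y_j}$ begin with $o$, the corresponding pair is not spoiled. This is a contradiction. ∎

## 5 A Decomposition Construction and Its Consequences

We now select at most $k$ runs on each input, and derive the decision procedures.

### 5.1 The Construction

**Definition 5.1.** An infinite run is a *candidate* if it is accepting and all its finite prefixes lie in $S$. A candidate $\rho$ is *retained* if no lexicographically smaller candidate $\rho'$ satisfies $\rho'\approx\rho$. For $1\leq i\leq k$, let $L_i$ consist of the retained runs $\rho$ for which exactly $i-1$ retained runs on the same input are lexicographically smaller than $\rho$.

**Theorem 5.2.** *For every $k$-valued transducer $\mathcal T$, the transducers $\mathcal T|L_1,\ldots,\mathcal T|L_k$ are unambiguous, and*
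$$[\![\mathcal T]\!]=[\![\mathcal T|L_1]\!]\cup\cdots\cup[\![\mathcal T|L_k]\!].$$
*If $\mathcal T$ is copyless, their size is elementary in $|\mathcal T|$ and $k$.*

**Proof:** The sets $L_i$ are $\omega$-regular by the closure properties of Büchi automata. Fix an input $w$. It has at most $N$ candidates, since $N+1$ distinct candidates would have distinct prefixes of some common length, contradicting Theorem 4.3.

By Theorems 3.5 and 4.3, every output on $w$ is produced by a candidate. Among the finitely many candidates with this output, take the lexicographically least. By Lemma 4.4(1), it is retained.

No two distinct retained runs are related by $\approx$. By Lemma 4.4(2), there are thus at most $k$ retained runs on $w$. Each lies in exactly one $L_i$, and each $L_i$ has at most one run on $w$. This proves unambiguity and the equality.

In the copyless case, Lemmas 3.2 and 4.2 give elementary bounds on $N$ and on both labeling automata. From these, each $L_i$ is obtained by a fixed number of nested projections, complementations, and unions or products of elementarily many automata. ∎

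Restriction does not change the updates. Hence the components of a copyless transducer are copyless, and those of a one-way transducer are one-way.

### 5.2 Deciding Equivalence

Different infinite outputs clash after finitely many steps. Lemma 5.3 uses this to carry the counting argument of [GI83, AD11] over to infinite words.

**Lemma 5.3.** *Let $\mathcal T_1,\ldots,\mathcal T_m$ be copyless. Let $L$ be an $\omega$-regular set of tuples $(\rho_1,\ldots,\rho_m)$, where the $\rho_i$ are accepting runs of the $\mathcal T_i$ on a common input. Given a set $P$ of pairs of indices, it is decidable in elementary time whether some tuple in $L$ has $\mathrm{out}(\rho_i)\neq\mathrm{out}(\rho_j)$ for all $(i,j)\in P$.*

**Proof:** Such a tuple exists iff, after some finite prefix of a tuple in $L$, the output registers clash for every pair in $P$. The finite prefixes of $L$ form a regular language.

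An *occurrence* in a finite run is a step together with the position of an output letter in the update of that step. As updates are copyless, the positions of the final content of $o$ correspond one-to-one to the occurrences that reach $o$. To determine whether an occurrence reaches $o$, follow it from register to register. The order of two such occurrences is fixed by the update that first puts them in the same register. Both properties are thus expressible by MSO formulas of fixed quantifier alternation depth.

For each $(i,j)\in P$, annotate the finite tuple as follows. Mark one occurrence in run $i$ and one in run $j$, such that both reach the output register and they carry different letters. In each of the two runs, color exactly the occurrences that precede the marked one in the output register. Use separate marks and colors for each pair and run.

The correctly annotated tuples form a regular language, with an automaton of elementary size. All required clashes occur iff, for some annotation, the two color counts agree for every pair. These are linear equations on letter counts, so Parikh's theorem applies. ∎

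**Theorem 5.4.** *Let $\mathcal T$ and $\mathcal T'$ be copyless. In time elementary in their sizes and in $k$, one can decide whether $\mathcal T$ is $k$-valued. If it is, one can within such a bound compute a decomposition into $k$ unambiguous transducers, and decide whether $[\![\mathcal T']\!]\subseteq[\![\mathcal T]\!]$. In particular, equivalence of finite-valued copyless transducers is decidable.*

**Proof:** To test $k$-valuedness, apply Lemma 5.3 to all tuples of $k+1$ accepting runs on a common input, with $P$ containing all pairs $i<j$.

Call $(L_1,\ldots,L_k)$ a *selection* if each $L_i$ is an $\omega$-regular set of accepting runs of $\mathcal T$ with at most one run on each input. This is decidable by standard automata constructions. Given a selection, we can also decide whether
$$[\![\mathcal T']\!]\subseteq\bigcup_i[\![\mathcal T|L_i]\!].\tag{3}$$
For $I\subseteq\{1,\ldots,k\}$, consider the tuples $(\rho',(\rho_i)_{i\in I})$ on a common input such that $\rho'$ is an accepting run of $\mathcal T'$, each $\rho_i$ lies in $L_i$, and no $L_j$ with $j\notin I$ has a run on this input. These tuples form an $\omega$-regular set. Inclusion (3) fails iff, for some $I$ and some such tuple, $\mathrm{out}(\rho')$ differs from every $\mathrm{out}(\rho_i)$. Lemma 5.3 decides this.

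Now enumerate $k$-tuples of Büchi automata over $\Delta$ by increasing size, until we find a selection that satisfies (3) with $\mathcal T'=\mathcal T$. By Theorem 5.2, the search stops at elementary size. The result is a decomposition of $\mathcal T$, and testing (3) against it decides inclusion for any $\mathcal T'$.

If no bound on the valuedness is supplied, try $k=1,2,\ldots$ until one is found. ∎

### 5.3 Deciding Finite Valuedness

A copyless transducer over finite words is defined as in Section 2.2, except that a finite run ending in an accepting state outputs $\nu_\rho(s)$. Here $s\in(X\cup\Gamma)^*$ depends on that state and contains each register at most once. For this model, finite valuedness is decidable in polynomial space [FJL+24]. For one-way transducers it is decidable in polynomial time [Web90].

**Theorem 5.5.** *Finite valuedness of copyless transducers over infinite words is decidable in elementary time. For one-way transducers it is decidable in polynomial time.*

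**Proof:** For each state $q$, fix a continuation $y_q=y'(y'')^\omega$ with $|y'|,|y''|\leq|Q|$. For a finite input $u$, let
$$O_q(u)=\{\mathrm{out}(\rho y_q):\rho\text{ is a run on }u\text{ ending in }q\}.$$
If $\mathcal T$ is $k$-valued, all these sets have size at most $k$. Conversely, suppose that they all do. Finitely many accepting runs on one input with distinct outputs have pairwise clashing partial outputs after some prefix $u$. Those that are then in state $q$ give distinct elements of $O_q(u)$. So $\mathcal T$ is $|Q|k$-valued. It remains to decide, for each $q$, whether $|O_q(u)|$ is bounded.

Let $\tau$ and $\sigma$ be the composed updates of $y'$ and $y''$, and write $\sigma(o)=or$. Then
$$s_{y_q}=\tau\big(o\,r\,\sigma(r)\,\sigma^2(r)\cdots\big).$$
Draw an edge $x\to x'$ when $x$ occurs in $\sigma(x')$. Each register has at most one outgoing edge, and $o\to o$. A register occurring in $\sigma^n(r)$ therefore first reaches $o$ after exactly $n+1$ edges, along a path without repetitions. Hence $p=\sigma^{|X|}(r)$ contains no register, and
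$$s_{y_q}=s\,p^\omega,\qquad\text{where } s=\tau(\sigma^{|X|}(o)).$$
The word $p$ is nonempty because outputs are infinite, and no register occurs twice in $s$.

For $z\in\Gamma^*$, let $\mathrm{trim}(z)$ be the result of removing as many trailing copies of $p$ as possible. Then $zp^\omega=\mathrm{trim}(z)p^\omega$. If $zp^\omega=z'p^\omega$ and $|z|\equiv|z'|\pmod{|p|}$, then one of $z,z'$ is the other followed by a power of $p$, so $\mathrm{trim}(z)=\mathrm{trim}(z')$. It follows that the set
$$O'_q(u)=\{\mathrm{trim}(\nu_\rho(s)):\rho\text{ is a run on }u\text{ ending in }q\}$$
has size between $|O_q(u)|$ and $|p|\cdot|O_q(u)|$.

The function $\mathrm{trim}$ is computed by a one-way transducer $D$ with $O(|p|)$ states. It copies its input while tracking whether the copied prefix ends in $p$. At a point where it does not, $D$ guesses that the rest lies in $p^*$, and checks and erases it.

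We obtain a copyless transducer over finite words for $O'_q$ by composing with $D$. For each register, it guesses a pair of states of $D$, and stores the output of a run of $D$ between them on the content of that register. Each update, and the final word $s$, joins these runs at matching states. Every content is used at most once, so one guess suffices. Contents that are discarded can be read by the copying part of $D$.

This transducer has exponential size in general. When $\mathcal T$ is one-way, it is the usual product, which is one-way and of polynomial size. The finite-word theorems complete the proof. ∎

## 6 Discussion

We have extended the three basic theorems on finite-valued transducers to infinite words. The argument separates two concerns. The equations and labels determine which runs may replace one another. Profiles determine which run to keep, so that infinitely many replacements still leave an accepting run. Only finitely many branches remain, and among them a plain lexicographic choice works again.

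Several questions remain. Our bounds for decomposition and equivalence are elementary in the valuedness and the size of the transducer, but we have not tried to optimize them. For one-way transducers, it would be interesting to match the finite-word bounds of [SdS10]. For transducers that copy registers, Theorem 5.2 shows that a decomposition exists, but Lemma 5.3 does not apply and we give no algorithm. Finally, the proof of Theorem 3.5 uses little about words: it needs a notion of interchangeable runs and an output determined by finite prefixes. We expect similar profile trees to be useful for other models with Büchi acceptance and output, such as discounted-sum automata.
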